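\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{nota}[theo]{Notation}
\newtheorem{conj}[theo]{Conjecture}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\def\U{{\rm U}}
\def\Sp{{\rm Sp}}
\def\Hom{{\rm Hom}}
\def\Chc{{\rm Chc}}
\def\Ind{{\rm Ind}}
\def\ind{{\rm ind}}
\def\Tor{{\rm Tor}}
\def\tr{{\rm tr}}
\def\Ad{{\rm Ad}}
\def\reg{{\rm reg}}
\def\nc{{\rm nc}}
\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\TT{\mathbb{T}}
\def\g{\mathfrak{g}}
\def\p{\mathfrak{p}}
\def\n{\mathfrak{n}}
\def\fl{\mathfrak{l}}
\def\fq{\mathfrak{q}}
\def\fu{\mathfrak{u}}
\def\sA{\mathscr{A}}
\def\sC{\mathscr{C}}
\def\sE{\mathscr{E}}
\def\sL{\mathscr{L}}
\def\sP{\mathscr{P}}
\def\sR{\mathscr{R}}
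\def\sS{\mathscr{S}}
\def\sT{\mathscr{T}}
\def\sU{\mathscr{U}}
\allowdisplaybreaks

\title[Transfer of characters for the unitary groups]{Transfer of characters for all representations of the unitary groups via the Cauchy--Harish-Chandra integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
T. Przebinda conjectured that the Cauchy--Harish-Chandra integral carries the character of a representation to the character of its maximal Howe quotient. We compute this transfer for every dual pair $(\U(p,q),\U(r,s))$ with $p+q\le r+s$ and every irreducible admissible representation: it is the character of the Euler--Poincar\'e characteristic of the homological theta lifts. We deduce that the conjecture holds for all tempered representations, and that it holds for all representations if and only if $pqrs=0$ or $\min(r,s)\ge p+q-1$. In particular, it is false in general.
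\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(G,G')$ be an irreducible reductive dual pair in a real symplectic group $\Sp(W)$, let $\widetilde G,\widetilde G'$ be the preimages in the metaplectic group, and let $\omega$ be the Weil representation. If $\Pi$ is an irreducible admissible genuine representation of $\widetilde G$, the largest $\Pi$-isotypic quotient of the smooth vectors of $\omega$ has the form $\Pi\,\widehat\otimes\,\Pi_1'$. We write $\Pi\in\sR(\widetilde G,\omega)$ when $\Pi_1'\ne0$. By a theorem of R. Howe \cite{H2}, $\Pi'_1$ then has finite length and a unique irreducible quotient $\theta(\Pi)$.

Suppose that the rank of $G$ is at most that of $G'$. T. Przebinda \cite{P1} introduced an integral kernel, the Cauchy--Harish-Chandra integral, which turns the character $\Theta_\Pi$ into a distribution $\Chc^*(\Theta_\Pi)$ on $\widetilde G'$. F. Bernon and T. Przebinda \cite{BP} showed that this is an invariant eigendistribution. For Zariski connected groups, the conjecture of \cite{P1} takes the following form.

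\begin{conj}\label{Conj}
If $\Pi\in\sR(\widetilde G,\omega)$, then $\Chc^*(\Theta_\Pi)=\Theta_{\Pi_1'}$ up to a constant.
\end{conj}

Three cases were known: compact $G$ \cite{P1}, unitary $\Pi$ in the stable range \cite{P2}, and, by the work of A. Merino \cite{Me}, discrete series of $\U(p,q)$ lifted to $\U(r,s)$ with $p+q=r+s$. For a $p$-adic analogue of the second case, see \cite{LP}.

This paper determines $\Chc^*(\Theta_\Pi)$ for all pairs of unitary groups and all $\Pi$. Let $\sP$ be the Fock model of $\omega$ and $K$ a maximal compact subgroup of $G$. For a genuine Harish-Chandra module $\pi$ of $\widetilde G$, put
\[
\sT_i(\pi)=H_i(\g,\widetilde K;\sP\otimes\pi),\qquad \sE(\pi)=\sum_i(-1)^i\,\sT_i(\pi).
\]
The $\sT_i(\pi)$ are Harish-Chandra modules of $\widetilde G'$. In the next three statements, $(G,G')=(\U(p,q),\U(r,s))$ with $p+q\le r+s$, and $\Pi^\vee$ is the contragredient of $\Pi$.

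\begin{theo}\label{ThA}
For every irreducible admissible genuine representation $\Pi$ of $\widetilde G$, the Harish-Chandra module of $\Pi_1'$ is $\sT_0(\Pi^\vee)$, and
\[
\Chc^*(\Theta_\Pi)=\Theta_{\sE(\Pi^\vee)}=\Theta_{\Pi_1'}+\sum_{i\ge1}(-1)^i\,\Theta_{\sT_i(\Pi^\vee)}.
\]
\end{theo}

\begin{theo}\label{ThB}
If $\Pi$ is tempered, then $\sT_i(\Pi^\vee)=0$ for $i\ge1$, and $\Pi_1'$ is zero or irreducible and unitarizable. Hence $\Chc^*(\Theta_\Pi)$ equals $\Theta_{\theta(\Pi)}$ if $\Pi\in\sR(\widetilde G,\omega)$, and $0$ otherwise.
\end{theo}

\begin{theo}\label{ThC}
Conjecture \ref{Conj} holds for every $\Pi\in\sR(\widetilde G,\omega)$ if and only if
\[
pqrs=0\qquad\text{or}\qquad\min(r,s)\ge p+q-1 .
\]
The constant is then $1$. For every other pair, there is $\Pi\in\sR(\widetilde G,\omega)$ such that $\Chc^*(\Theta_\Pi)$ is not a scalar multiple of the character of any representation. For $(\U(2,1),\U(2,1))$, one can take a unitary character for $\Pi$.
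\end{theo}

Theorem \ref{ThB} extends the main theorem of \cite{Me} from discrete series in equal rank to tempered representations in all ranks. Theorem \ref{ThC} disproves the conjecture and, for unitary groups, removes the unitarity hypothesis from \cite{P2}. Dual pairs other than pairs of unitary groups are not treated here.

The proof in \cite{Me} rests on Harish-Chandra's uniqueness theorem for discrete series characters. We argue instead by induction on $r+s$. The function $\Chc^*(\Theta_\Pi)$ satisfies a two-term recursion on the non-compact Cartan subgroups (Section \ref{S3}). The character of $\sE(\Pi^\vee)$ satisfies the same recursion, and the two agree on the compact Cartan subgroup (Section \ref{S4}). Section \ref{S5} proves two induction principles for the functors $\sT_i$ and Theorem \ref{ThB}. Section \ref{S6} proves Theorem \ref{ThC}.

Several ideas are borrowed. The Euler--Poincar\'e characteristic of the Weil representation was introduced over $p$-adic fields by J. Adams, D. Prasad and G. Savin \cite{APS}. Z. Geng and H. Xue \cite{GX} proved that its smooth archimedean version is well defined, using a corank-one form of Kudla's filtration \cite{Ku}; Lemma \ref{Mixed} adapts such a filtration to the Fock model. Proposition \ref{RealInd} is a homological form of the induction principle of \cite{Ku,AB,Pa}. The description of the irreducible lifts $\theta(\Pi)$ of discrete series and tempered representations by cohomological and parabolic induction is due to J.-S. Li, A. Paul and A. Ichino \cite{Li,Pa,Ic}; what we add concerns $\Pi_1'$ and the higher $\sT_i$. H. Y. Loke and J. Ma \cite{LM} used flatness of the moment map to study maximal quotients in the stable range, and it plays a similar role in Section \ref{S6}.

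\section{Howe correspondence and Cauchy--Harish-Chandra integral}\label{S2}

\begin{nota}
Let $V=V_+\oplus V_-$ and $V'=V'_+\oplus V'_-$ be hermitian spaces of signatures $(p,q)$ and $(r,s)$. Put $n=p+q$, $m=r+s$, $G=\U(V)$, $G'=\U(V')$, $K=\U(V_+)\times\U(V_-)$, and define $K'$ likewise. \emph{We assume $n\le m$ only when we say so.} Lie algebras are complexified, $\g=\mathfrak k\oplus\p$ is the Cartan decomposition, and Harish-Chandra modules have finite length. Subscripts such as $\sP_{V,V'}$ or $\sE_{V,V'}$ indicate the dual pair.
\end{nota}

The space $W=\Hom(V,V')=W_+\oplus W_-$ is hermitian, and the imaginary part of its form is symplectic. Multiplying the Weil representation by $\det_W^{-1/2}$ gives a representation of $\U(W)$ itself, still denoted by $\omega$. The corresponding twists identify genuine representations of $\widetilde G,\widetilde G'$ with representations of $G,G'$. They do not affect the theorems, and we make these identifications from now on.

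The representation $\omega$ is multiplicative for orthogonal sums. For one choice of additive character (the other choice exchanges $r$ and $s$), its Fock model is
\begin{equation}\label{Fock}
\sP=S(W_+)\otimes S(W_-^*)\otimes\det(W_-)^{-1}.
\end{equation}
The Heisenberg algebra acts by operators $\mathbf a(w)$ and $\mathbf b(w^*)$, with $w\in W$ and $w^*\in W^*$, and $w\otimes w^*\in\mathfrak{gl}(W)$ acts by $\mathbf a(w)\mathbf b(w^*)$. The operators $\mathbf a(W_+)$, $\mathbf b(W_-^*)$ are multiplications, and $\mathbf a(W_-)$, $\mathbf b(W_+^*)$ are derivations. If $W$ is the sum of two isotropic complex subspaces and $\mathbb Y$ is one of them, then $b\in{\rm GL}(\mathbb Y)$ acts in the Schr\"odinger model $\sS(\mathbb Y)$ by
\begin{equation}\label{Schr}
\omega(b)F(y)=\det(b)^{-1}F(b^{-1}y).
\end{equation}

We recall the definition of $\Chc^*$ from \cite{P1,BP}. Let $\Theta$ be the character of the untwisted Weil representation and ${\rm T}(\tilde g)$ the distribution on $W$ that represents $\tilde g$ under twisted convolution. Let $H$ be a Cartan subgroup of $G$, let $A'$ be the centralizer in $\Sp(W)$ of its split part, and let $A''\subseteq H$ be the centralizer of $A'$. Haar measures are chosen so that $H/A''$ has volume $1$. The formula $\Chc(\varphi)=\int_{A''\backslash W}{\rm T}(\varphi)(w)\,dw$ defines a distribution on $\widetilde A'$. For regular $\tilde h\in\widetilde H$, its pull-back by $\tilde g'\mapsto\tilde h\tilde g'$ is denoted by $\Chc_{\tilde h}$. With $\chi_\Pi$ the central character of $\Pi$ and $D(h)=|\det(1-\Ad\,h)_{\g/\mathfrak h}|$, one sets
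\begin{equation}\label{Def}
\Chc^*(\Theta_\Pi)(\varphi)=\frac{\Theta(\widetilde{-1})}{\chi_\Pi(\widetilde{-1})}\sum_H\frac1{|\mathscr W(H)|}\int_{H^\reg}\Theta_\Pi(\tilde h^{-1})\,D(h)\,\Chc_{\tilde h}(\varphi)\,dh .
\end{equation}
The sum is over conjugacy classes, and $\mathscr W(H)$ is the real Weyl group. The constant and the inversion of $\tilde h$ are Przebinda's (see also \cite{LP}). They are left out of the notation of \cite{Me}; without the inversion, $\Pi$ is replaced by $\Pi^\vee$.

\begin{theo}[{\cite[Theorem 4]{BP}}]\label{ThBP}
If $n\le m$, then \eqref{Def} converges and defines an invariant eigendistribution.
\end{theo}

By Harish-Chandra's regularity theorem \cite{HC}, this distribution is determined by its restriction to the regular set.

An element of $\p$ acts on $\sP$ as a multiplication by a quadratic polynomial plus an operator lowering the degree. The multiplications make $\sP$ a graded $S(\p)$-module. For a $K'$-type $\tau$, put $\sP_\tau=\Hom_{K'}(\tau,\sP)$.

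\begin{lemme}\label{Finite}
Let $\pi$ be a Harish-Chandra module of $G$.
\begin{enumerate}
\item There is a spectral sequence converging to $\Hom_{K'}(\tau,\sT_*(\pi))$ whose first term is the finite-dimensional space $(\Tor_*^{S(\p)}(\sP_\tau,\CC)\otimes\pi)^K$.
\item Each $\sT_i(\pi)$ is a Harish-Chandra module of $G'$.
\end{enumerate}
\end{lemme}

\begin{proof}
Filter the standard complex $(\bigwedge^i\p\otimes\sP_\tau\otimes\pi)^K$ by the polynomial degree plus $2i$. The filtration is exhaustive and bounded below, and the graded differential is the Koszul differential of $\sP_\tau$. By classical invariant theory, the quadrics given by $\p$ generate the $K'$-invariant polynomials. So $\sP_\tau$ is finitely generated over $S(\p)$, which proves (1).

The centres of the enveloping algebras of $\g$ and $\g'$ have the same image in ${\rm End}(\sP)$ \cite{H1}. By Wigner's lemma, an ideal of finite codimension in the second centre annihilates $\sT_i(\pi)$. This module is admissible by (1), so it has finite length.
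\end{proof}

\section{Explicit formulas for $\Chc$ on the regular set}\label{S3}

\begin{nota}
For $0\le k\le\min(p,q)$, let $H_k=(\CC^\times)^k\times\TT^{n-2k}$ be the Cartan subgroup of $G$ in which $(a;t)$ has eigenvalues $a_i$, $1/\bar a_i$ and $t_i$. The second factor is the compact Cartan subgroup of $\U(V^{(k)})$, where $V^{(k)}$ has signature $(p-k,q-k)$. We have $|\mathscr W(H_k)|=2^kk!\,(p-k)!\,(q-k)!$. A regular element of $G'$ is conjugate to some $g'=(z;u)\in H'_l$ with all $|z_j|<1$. Tori have volume $1$, and $\Delta(t)=\prod_{i<j}(t_i-t_j)$. Put
\[
\psi(x)=\frac{\bar x}{|1-x|^2}=\psi(1/\bar x),\qquad \alpha_z(g)=\prod_x\psi(z/x),\qquad\beta_z(g)=\prod_x\psi(x/z),
\]
where the products are over the eigenvalues $x$ of $g$.
\end{nota}

By \eqref{Schr}, $\psi(x)$ is the character of $\omega$ for a hyperbolic plane with eigenvalues $x$ and $1/\bar x$. By \eqref{Fock}, the character for a positive line is the distribution $\gamma_+(x)=\sum_{c\ge0}x^c$ on $\TT$, and for a negative line it is $\gamma_-(x)=\sum_{c\ge1}x^{-c}$. Note that $(1-x)\gamma_\pm(x)=\pm1$.

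Let $\gamma_{ij}$ be $\gamma_+$ if the $i$-th basis vector of $V$ and the $j$-th basis vector of $V'$ have the same sign, and $\gamma_-$ otherwise. For regular $t\in\TT^n$, define distributions in $u\in\TT^m$ by
\[
\vartheta(t,u)=\prod_{i,j}\gamma_{ij}(u_j/t_i),\qquad N(t,u)=\Delta(t)\Delta(u)\vartheta(t,u).
\]
The product makes sense because the factors involving a given $u_j$ have disjoint singular supports.

\begin{lemme}\label{Cauchy}
The Fourier coefficients $N_\mu(t)$ of $N(t,\cdot)$ are Laurent polynomials. The distributions $N(t,\cdot)$ form a bounded family, and $F\mapsto\int F(t)N(t,\cdot)\,dt$ is a continuous map $C^\infty(\TT^n)\to C^\infty(\TT^m)$.
\end{lemme}

\begin{proof}
If $n\le m$, then $\pm\Delta(t)\Delta(u)/\prod(t_i-u_j)$ is the determinant with rows $((t_i-u_j)^{-1})_j$ for $1\le i\le n$ and $(u_j^c)_j$ for $0\le c<m-n$. For $n>m$, exchange $t$ and $u$. Expanding the determinant gives
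\[
\Delta(t)\Delta(u)=\sum_M P_M(t,u)\prod_{(i,j)\notin M}(1-u_j/t_i).
\]
Here the $P_M$ are Laurent polynomials, and $M$ runs over sets of pairs $(i,j)$ in which no $i$ and no $j$ is repeated. Hence $N=\sum_M\pm P_M\prod_{(i,j)\in M}\gamma_{ij}(u_j/t_i)$. Each term has the three stated properties.
\end{proof}

Thus, if $F/\Delta$ is smooth, $\int F(t)\vartheta(t,u)\,dt$ is a smooth function of regular $u$. Let $f$ be a virtual character of $G$ and let $g'=(z;u)\in H'_l$ be regular. Put $\kappa_j(g')=\prod_{y\ne z_j}\psi(y/z_j)$, where $y$ runs over the other eigenvalues of $g'$, and define
\begin{equation}\label{Cf}
\sC(f)(g')=\sum_Z\frac{\prod_{j\in Z}\kappa_j(g')}{(p-k)!\,(q-k)!}\int_{\TT^{n-2k}}(Df)(z_Z;t)\prod_{j=1}^l\alpha_{z_j}(t)\;\vartheta(t,u)\,dt .
\end{equation}
The sum is over the subsets $Z\subseteq\{1,\dots,l\}$ with $k=|Z|\le\min(p,q)$, we write $z_Z=(z_j)_{j\in Z}$, and $\vartheta$ refers to the pair $(V^{(k)},V'^{(l)})$. The Weyl numerator of $f$ is analytic away from the walls of the real roots \cite{HC}. So $(Df)(z_Z;t)/\Delta(t)$ is smooth, and $\sC(f)$ is a smooth invariant function on $G'^\reg$.

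\begin{prop}\label{Reg}
On $G'^\reg$, we have $\Chc^*(\Theta_\Pi)=\sC(\Theta_{\Pi^\vee})$.
\end{prop}

\begin{proof}
Replace $\tilde h$ by $(\widetilde{-1})^{-1}\tilde h$ in \eqref{Def}. This removes $\chi_\Pi$ and leaves the kernel $\Theta(\widetilde{-1})\Chc_{(\widetilde{-1})^{-1}\tilde h}$. We write $\mathscr K_h$ for this kernel after the twist by $\det_W^{-1/2}$.

The element $\widetilde{-1}$ acts by a multiple of the parity operator. Therefore, after a dilation of $W$, the density $\Theta(\widetilde{-1}){\rm T}((\widetilde{-1})^{-1}\tilde g)(w)\,dw$ is the Weyl symbol of $\tilde g$ times the Liouville measure. Integrating a Weyl symbol over $W$ gives the trace. When $W=\mathbb Y\oplus\mathbb Y^*$, integrating it over $\mathbb Y^*$ gives the Schwartz kernel on the diagonal of $\mathbb Y$.

For $h=(a;t)\in H_k$, the space $W$ is the orthogonal sum of $\Hom(V^{(k)},V')$ and $k$ hyperbolic spaces. In the $i$-th of these, $(h,g')$ acts on $\mathbb Y\cong V'$ by $a_i^{-1}g'$. The group $A''$ is $(\RR^\times)^k\times\{\pm1\}$, without the last factor if $V^{(k)}=0$. By \eqref{Schr} and the normalization of measures,
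\begin{gather*}
\mathscr K_h(g')\,dh=\prod_{i=1}^k\kappa(a_i,g')\,d^\times a_i\cdot\tr\,\omega_{V^{(k)},V'}(t,g')\,dt,\\
\kappa(a,g')=\det(a^{-1}g')^{-1}\int_{\CC^\times\backslash V'}\delta(x-ag'^{-1}x)\,dx .
\end{gather*}
Let $|a|\ne1$ and let $g'$ be regular. Near an eigenvector $e_y$ of $g'$, use the chart $x=e_y+x'$, with $x'$ in the sum of the other eigenlines. It gives
\[
\kappa(a,g')\,d^\times a=\sum_{|y|\ne1}\delta_y(a)\prod_{y'\ne y}\psi(y'/y),
\]
where $y,y'$ are eigenvalues of $g'$ and $\delta_y$ is the unit mass at $y$. Decomposing $\Hom(V^{(k)},V')$ into lines and hyperbolic planes gives
\[
\tr\,\omega_{V^{(k)},V'}(t,g')=\prod_{j=1}^l\alpha_{z_j}(t)\,\vartheta(t,u)
\]
(compare \cite[Theorem 2.2]{BP}).

For regular $h$, the singularities of these $k+1$ factors involve disjoint sets of the local coordinates $z_j,u_j$. So the pull-back $\mathscr K_h$ is indeed their product. Now integrate against $Df/|\mathscr W(H_k)|$, with $f=\Theta_{\Pi^\vee}$, as Lemma \ref{Cauchy} permits. The $a_i$ select $k$ distinct pairs $\{z_j,1/\bar z_j\}$. Since $\psi(1/\bar x)=\psi(x)$, each subset $Z$ arises from $2^kk!$ equal terms. This is \eqref{Cf}.
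\end{proof}

\begin{nota}\label{Par}
If $V$ is indefinite, write $V=X\oplus V_0\oplus Y$, where $X,Y$ are isotropic lines exchanged by the Cartan involution and orthogonal to $V_0$. The stabilizer of $X$ is a parabolic subgroup $P$ with Lie algebra $\fl\oplus\n$ and Levi factor $L=\CC^\times\times G_0$, where $\CC^\times$ acts on $X$ and $G_0=\U(V_0)$. Its modulus character is $\delta_P(a,g_0)=|a|^{2n-2}$. For $(z,g_0)\in L$,
\begin{equation}\label{dn}
d(z,g_0):=\det(1-\Ad(z,g_0))_{\n}=\frac{(1-|z|^2)\,z^{n-2}}{\det(g_0)\,\beta_z(g_0)} .
\end{equation}
Primes denote the same objects for $V'$. We call $g'=(z,g_0')\in L'$ \emph{contracting} if it is regular and $|z|$ is smaller than the modulus of every other eigenvalue of $g'$.
\end{nota}

\begin{prop}\label{RecC}
For contracting $(z,g_0')$, we have
\[
\sC_{V,V'}(f)(z,g_0')=\sC_{V,V_0'}(\alpha_zf)(g_0')+\beta_z(g_0')\,\sC_{V_0,V_0'}\big(\beta_z^{-1}f(z,\cdot)\big)(g_0').
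\]
The right side is defined by \eqref{Cf}, and its last term is absent if $V$ is definite.
\end{prop}

\begin{proof}
Take $z=z_1$ in \eqref{Cf}. For $j\ne1$ we have $\kappa_j(g')=\kappa_j(g_0')\,\psi(z/z_j)\,\psi(z\bar z_j)$. If $1\notin Z$, these new factors and $\alpha_z(t)$ multiply to $\alpha_z(z_Z;t)$. This gives the first term.

If $1\in Z$, write $(z_Z;t)=(z,h_0)$. The same factors multiply to $\alpha_z(h_0)$. The remaining new factors are
\[
\kappa_1(g')=\psi(|z|^2)\beta_z(g_0'),\qquad \frac{D(z,h_0)}{D_{G_0}(h_0)}=\frac1{\psi(|z|^2)\,\alpha_z(h_0)\,\beta_z(h_0)}.
\]
The product of all three is $\beta_z(g_0')/\beta_z(h_0)$, which gives the second term.
\end{proof}

\section{The character of the Euler--Poincar\'e characteristic}\label{S4}

The goal of this section is the following statement, valid without any condition on the ranks.

\begin{theo}\label{Char}
For every virtual Harish-Chandra module $\pi$ of $G$, we have $\Theta_{\sE(\pi)}=\sC(\Theta_\pi)$ on $G'^\reg$.
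\end{theo}

Write $\Delta=\Delta_c\Delta_\nc$, where $\Delta_\nc(t)=\prod_{i\le p<j}(t_i-t_j)$. We use a consequence of Harish-Chandra's theory (see \cite[\S4]{AS}). The product of the formal $K$-character of $\pi$ by $\Delta_\nc$, or by $\overline{\Delta_\nc}$, is a finite virtual character of $K$. On the regular elements of $\TT^n$, it equals $\Delta_\nc\Theta_\pi$, respectively $\overline{\Delta_\nc}\Theta_\pi$.

\begin{prop}\label{Ell}
Theorem \ref{Char} holds on the compact Cartan subgroup of $G'$.
\end{prop}

\begin{proof}
For a virtual representation $F$ of $K$, put $\langle F,\pi\rangle=\dim(F\otimes\pi)^K$. Let $E_\tau=\sum(-1)^i\Tor_i^{S(\p)}(\sP_\tau,\CC)$. By Lemma \ref{Finite}, $\tau$ has multiplicity $\langle E_\tau,\pi\rangle$ in $\sE(\pi)$. The Koszul complex gives
\[
E_\tau(t)=\lim_{x\to1^-}\det(1-x^2t)_{\p}\ \tr(x^{\deg}t\mid\sP_\tau).
\]
For regular $t$, the trace of $x^{\deg}(t,u)$ on $\sP$ tends to $\vartheta(t,u)$ as a distribution in $u$. Also $\det(1-t)_\p=|\Delta_\nc(t)|^2$. Hence, as formal Fourier series in $u$,
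\[
\Delta(u)\sum_\tau E_\tau(t)\,\Theta_\tau(u)=\overline{\Delta_\nc(t)}\sum_\mu R_\mu(t)\,u^\mu,\qquad R_\mu=N_\mu/\Delta_c .
\]
By Lemma \ref{Cauchy}, $N_\mu$ is a Laurent polynomial, and it is skew under the Weyl group of $K$. So $R_\mu$ is a linear combination of characters of $K$.

Pair both sides with $\pi$, and apply the fact recalled above to $G'$ and then to $G$. The coefficient of $u^\mu$ in $\Delta(u)\Theta_{\sE(\pi)}(u)$ is
\[
\langle R_\mu,\overline{\Delta_\nc}\,\pi\rangle=\frac1{p!\,q!}\int|\Delta_c|^2R_\mu\overline{\Delta_\nc}\,\Theta_\pi\,dt=\frac1{p!\,q!}\int\overline{\Delta}\,\Theta_\pi N_\mu\,dt .
\]
By \eqref{Cf} with $l=0$, this is the coefficient of $u^\mu$ in $\Delta(u)\sC(\Theta_\pi)(u)$.
\end{proof}

Now let $V'$ be indefinite and $n\ge1$. The mixed model of $\omega$ attached to $P'$ consists of Schwartz functions on $\Hom(V,Y')\cong V^*$ with values in $\omega_{V,V_0'}$. By \eqref{Schr},
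\begin{equation}\label{MM}
\omega(g;z,g_0')F(\xi)=\bar z^{\,n}\det(g)\,\omega_{V,V_0'}(g,g_0')F(\bar z\,\xi\circ g).
\end{equation}
The centre of $\n'$ acts by a nonzero multiple of the hermitian form $(\xi,\xi)$. The quotient of $\n'$ by its centre is the complexification of the real space $V_0'$. A vector $v\in V_0'$ acts on $F(\xi)$ by the Heisenberg operator of $\xi\otimes v\in\Hom(V,V_0')$.

The Fock model is $\sP=\sR\otimes\sP_{V,V_0'}$. Here $\sR$ is the space of polynomials on the real space $V^*$ times $e^{-\rho}$, and $\rho$ is a $K$-invariant positive definite form. Let $\sA\supseteq\sR$ be the span of the functions $Q(\xi)\phi(\rho(\xi))$, with $Q$ a polynomial and $\phi\in\sS([0,\infty))$. Let $\sA^\flat\subseteq\sA$ consist of the functions flat at $0$. Both $\sA\otimes\sP_{V,V_0'}$ and $\sA^\flat\otimes\sP_{V,V'_0}$ are stable under $\g$, $K$, $\fl'\oplus\n'$ and $K'\cap L'$. We write $\sS(\RR_+)$ for the functions in $\sS([0,\infty))$ that are flat at $0$, and ${\rm Eu}$ for the Euler operator of $V^*$.

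When $V$ is also indefinite, put $\mu(z)=\bar z^{\,n-1}z^{m-1}$. Let $\sU$ be the module for $L\times L'$ induced from
\begin{equation}\label{U}
(z,g_0;z,g_0')\longmapsto\mu(z)\det(g_0)\det(g_0')^{-1}\,\omega_{V_0,V_0'}(g_0,g_0'),
\end{equation}
realized on the space $\sS(\RR_+)\otimes\CC[\TT]\otimes\sP_{V_0,V_0'}$ of functions on $\CC^\times$. We let $\n$ and $\n'$ act on it by zero. Unnormalized and normalized induction are written $\ind$ and $\Ind$.

\begin{lemme}\label{Mixed}
Let $c\in\CC$.
\begin{enumerate}
\item The operator ${\rm Eu}-c$ is bijective on $\sA/\sR$.
\item The space $\sA/\sA^\flat$ is the direct sum of the homogeneous polynomials of degree $c$ (zero unless $c\in\mathbb Z_{\ge0}$) and a subspace on which ${\rm Eu}-c$ is bijective.
\item The homology $H_*(\n',\sA^\flat\otimes\sP_{V,V_0'})$ is zero if $V$ is definite. Otherwise it is $\ind_P^G\,\sU$, in degree $0$.
\item For a character $\eta$ of $\CC^\times$ and a Harish-Chandra module $\pi_0$ of $G_0$,
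\[
H_i(\fl,K\cap L;\sU\otimes\eta\otimes\pi_0)\cong\eta\mu\boxtimes\big(\sT_i(\pi_0\otimes\det)\otimes{\det}^{-1}\big),
\]
where $\sT_i$ refers to $(V_0,V_0')$.
\end{enumerate}
\end{lemme}

\begin{proof}
The spaces $\sR$, $\sA$, $\sA^\flat$ and $\sA/\sA^\flat$ are the tensor products of the harmonic polynomials with $\CC[\rho]e^{-\rho}$, $\sS([0,\infty))$, $\sS(\RR_+)$ and $\CC[[\rho]]$ respectively. This gives (2). It also reduces (1) to the operators $\partial_c=\rho\frac d{d\rho}+c$ in one variable.

On $\sS(\RR_+)$, the operator $\partial_c$ is injective, and its image is the kernel of $\phi\mapsto\int\phi(\rho)\rho^{c-1}d\rho$. On $\CC[[\rho]]$ it has index $0$. So on $\sS([0,\infty))$, where it is injective, its cokernel has dimension one. This cokernel is spanned by $e^{-\rho}$: the analytic continuation of $\Gamma(c)^{-1}\int\phi(\rho)\rho^{c-1}d\rho$ kills the image and takes the value $1$ on $e^{-\rho}$. On $\CC[\rho]e^{-\rho}$, the operator $\partial_c$ raises the degree by one, so it is injective with cokernel spanned by $e^{-\rho}$. The snake lemma gives (1).

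For (3), write $\sA^\flat=\sS(\RR_+)\otimes\CC[S^{2n-1}]$. Multiplication by $(\xi,\xi)$ is injective, with cokernel $\sS(\RR_+)\otimes\CC[\Sigma]$. Here $\Sigma=S^{2p-1}\times S^{2q-1}$ is the set of isotropic unit vectors, which is empty if $V$ is definite. Otherwise $\Sigma$ is the $K$-orbit of a form $\xi_0$ vanishing on $X\oplus V_0$. The Koszul complex of $V_0'$ with coefficients in $\CC[\Sigma]\otimes\sP_{V,V_0'}$ is then induced from its fibre at $\xi_0$, and the radial variable only contributes invertible factors.

In the mixed model attached to $P$, the space $\sP_{V,V_0'}$ consists of polynomials on $\Hom(X,V_0')$ times a Gaussian, with values in $\sP_{V_0,V_0'}$. The operators of $\xi_0\otimes V_0'$ are the multiplications by the linear coordinates. So the homology of the fibre is $\sP_{V_0,V_0'}$, in degree $0$, and it is given by evaluation at $0$.

The map $\lambda(F)=F(\xi_0)(0)$ is invariant under $\n$ and $\n'$. By \eqref{MM} and \eqref{Schr}, it is equivariant for \eqref{U}: the scalar is $\bar z^{\,n}\cdot(z/\bar z)\det(g_0)\cdot z^{m-2}\det(g_0')^{-1}$. So $F\mapsto\lambda(\omega(\cdot)F)$ identifies $H_0$ with $\ind_P^G\sU$.

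For (4), the properties of $\partial_c$ show that the homology of $\CC^\times$ in $\sS(\RR_+)\otimes\CC[\TT]\otimes\eta$ is one-dimensional and lies in degree $0$. It is given by $\Phi\mapsto\int\Phi(a)\eta(a)\,d^\times a$. On it, $z\in L'$ acts by $\eta(z)\mu(z)$. It remains to take the homology of $(\g_0,K\cap G_0)$.
\end{proof}

We shall use two standard results. The first is Shapiro's lemma combined with Poincar\'e duality (see \cite[III.2]{BW}, \cite{KV}). For an $(\fl,K\cap L)$-module $U$ and a $(\g,K)$-module $M$, it states that
\begin{equation}\label{Shap}
H_i(\g,K;\ind_P^G(U)\otimes M)\cong H_i(\fl\oplus\n,K\cap L;U\otimes M\otimes\delta_P^{-1}).
\end{equation}
The second is the theorem of Hecht and Schmid \cite[Theorem 3.6]{HS}. The $H_j(\n,\pi)$ are Harish-Chandra modules of $L$, and for regular $(z,g_0)$ with $|z|<1$,
\begin{equation}\label{Osb}
d(z,g_0)\,\Theta_\pi(z,g_0)=\sum_j(-1)^j\Theta_{H_j(\n,\pi)}(z,g_0).
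\end{equation}

\begin{proof}[Proof of Theorem \ref{Char}]
We argue by induction on $m$, for all $V$ and $\pi$ at once. The case $n=0$ is trivial. By Proposition \ref{Ell} and continuity, it is enough to consider a contracting element $(z,g_0')$. We may assume that $\pi$ is a true module. Put $f=\Theta_\pi$.

Let $M$ be one of $\sR$, $\sA$, $\sA^\flat$, $\sA/\sR$, $\sA/\sA^\flat$. Define $(\fl',K'\cap L')$-modules
\[
\mathbf H_i(M)=H_i(\g\oplus\n',K;M\otimes\sP_{V,V_0'}\otimes\pi),
\]
and put $\mathbf H(M)=\sum(-1)^i\mathbf H_i(M)$.

\emph{Step 1: the modules $\mathbf H_i(\sR)$ and $\mathbf H_i(\sA^\flat)$.} The spectral sequence $H_a(\n',\sT_b(\pi))\Rightarrow\mathbf H_{a+b}(\sR)$ shows that the $\mathbf H_i(\sR)$ have finite length. By \eqref{Osb}, the character of $\mathbf H(\sR)$ at $(z,g_0')$ is $d'(z,g_0')\,\Theta_{\sE(\pi)}(z,g_0')$.

If $V$ is definite, then $\mathbf H_i(\sA^\flat)=0$. Otherwise, write $\sum(-1)^jH_j(\n,\pi)=\sum_\eta\eta\boxtimes\pi_\eta$. Apply Lemma \ref{Mixed}(3), then \eqref{Shap}, the Hochschild--Serre spectral sequence for $\n$, and Lemma \ref{Mixed}(4). They show that the $\mathbf H_i(\sA^\flat)$ have finite length. Since $\mu\delta_P^{-1}=z^{m-n}$, they also give
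\[
\mathbf H(\sA^\flat)=\sum_\eta z^{m-n}\eta\boxtimes\big(\sE_{V_0,V_0'}(\pi_\eta\otimes\det)\otimes{\det}^{-1}\big).
\]
By the induction hypothesis and \eqref{Osb}, the character of this virtual module at $(z,g_0')$ is
\[
z^{m-n}\det(g_0')^{-1}\,\sC_{V_0,V_0'}\big(\det\cdot\,d(z,\cdot)f(z,\cdot)\big)(g_0').
\]
By \eqref{dn} and its analogue for $G'$, this is $d'(z,g_0')$ times the second term of Proposition \ref{RecC}.

\emph{Step 2: comparison of eigenspaces.} Let $E$ be the generator of $\RR_+\subseteq\CC^\times\subseteq L'$. Call a module \emph{split} if, for every $c$, it is the direct sum of a submodule on which $E-c$ is nilpotent and one on which $E-c$ is bijective. Split modules are closed under kernels, cokernels and extensions. On them, passing to the generalized eigenspace $(\cdot)_\eta$ of a character $\eta$ of $\CC^\times$ is exact.

Modules of finite length are split. On the chain complexes, $E$ acts by ${\rm Eu}+n$ plus a weight of $\bigwedge\n'$. By Lemma \ref{Mixed}(1) and (2), the modules $\mathbf H_i(\sA/\sR)$ and $\mathbf H_i(\sA/\sA^\flat)$ are split, and $\mathbf H_i(\sA/\sR)_\eta=0$. The two long exact sequences now show that the $\mathbf H_i(\sA)$ are split and that, for every $\eta$,
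\begin{equation}\label{Add}
\mathbf H(\sR)_\eta=\mathbf H(\sA^\flat)_\eta+\mathbf H(\sA/\sA^\flat)_\eta .
\end{equation}

\emph{Step 3: the Taylor series.} By Lemma \ref{Mixed}(2), $\sA/\sA^\flat$ may be replaced by the polynomials in the last term of \eqref{Add}. Only finitely many degrees contribute to a given $\eta$. Filter by the exterior degree in $\n'$ and use \eqref{MM}. We find that $\mathbf H(\sA/\sA^\flat)_\eta$ is the $\eta$-part of the formal sum
\begin{gather*}
\Big(\sum_j(-1)^j\textstyle\bigwedge^j\n'\Big)\otimes\displaystyle\sum_{a,b\ge0}z^a\bar z^{\,n+b}\boxtimes\sE_{V,V_0'}(\pi\otimes F_{a,b}),\\
F_{a,b}=\det\otimes S^aV^*\otimes S^bV .
\end{gather*}
On the other hand, $\alpha_z(h)=\sum_{a,b}z^a\bar z^{\,n+b}\Theta_{F_{a,b}}(h)$. Since $(z,g_0')$ is contracting, this series converges absolutely in $C^\infty(\TT^{n-2k})$ for each $h=(z_Z;t)$ that occurs in $\sC_{V,V_0'}(\cdot)(g_0')$. Apply the induction hypothesis and Lemma \ref{Cauchy}. The character of the formal sum then converges absolutely at $(z,g_0')$, to $d'(z,g_0')\,\sC_{V,V_0'}(\alpha_zf)(g_0')$.

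Finally, sum \eqref{Add} over $\eta$ and divide by $d'(z,g_0')$. By Proposition \ref{RecC}, we get $\Theta_{\sE(\pi)}(z,g_0')=\sC(f)(z,g_0')$.
\end{proof}

For $n\le m$, Theorem \ref{ThBP}, Proposition \ref{Reg} and Theorem \ref{Char} give
\begin{equation}\label{Main}
\Chc^*(\Theta_\Pi)=\Theta_{\sE(\Pi^\vee)}.
\end{equation}
The remaining assertion of Theorem \ref{ThA} is Proposition \ref{Smooth} below.

\section{Induction principles and tempered representations}\label{S5}

\begin{prop}\label{RealInd}
Assume that $n\le m$ and that $V$ is indefinite. Let $\chi$ be a character of $\CC^\times$ with $|\chi(a)|=|a|^\sigma$, $\sigma\ge0$. Let $\pi_0$ be a Harish-Chandra module of $G_0$, and put $I=\Ind_P^G(\chi\boxtimes\pi_0)$. If $V'$ is definite, then $\sT_i(I)=0$ for all $i$. Otherwise
\[
\sT_i(I)\cong\Ind_{P'}^{G'}\big(\chi'\boxtimes(\sT_i(\pi_0\otimes\det)\otimes{\det}^{-1})\big),\qquad\chi'(z)=\chi(z)(z/|z|)^{m-n}.
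\]
\end{prop}

\begin{proof}
By \eqref{Shap}, $\sT_i(I)=H_i(\fl\oplus\n,K\cap L;\sP\otimes\chi\delta_P^{-1/2}\otimes\pi_0)$. Apply Lemma \ref{Mixed} with the two groups exchanged, through $\Hom(V,V')=\Hom(V'^*,V^*)$. The spaces $\sR$, $\sA$, $\sA^\flat$ now consist of functions on $\Hom(X,V')\cong V'$, and $a\in\CC^\times$ acts by $F\mapsto a^mF(a\,\cdot)$. The representation \eqref{U} is unchanged.

The generator of $\RR_+\subseteq L$ acts by zero on $(\fl\oplus\n,K\cap L)$-homology. On the chain complexes it acts by operators ${\rm Eu}+c$ with ${\rm Re}\,c\ge m+\sigma-(n-1)>0$. These are bijective on $\sA/\sR$ and on $\sA/\sA^\flat$, so these two quotients contribute no homology. We may therefore replace $\sR$ by $\sA^\flat$. Parts (3) and (4) of the lemma and the exactness of $\ind_{P'}^{G'}$ give the result, because $\mu\,\delta_P^{-1/2}\delta_{P'}^{-1/2}=(z/|z|)^{m-n}$.
\end{proof}

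\begin{nota}
Suppose $p\ge1$. Let $e\in V_+$ be a unit vector, $V_1=e^\perp$, $G_1=\U(V_1)$ and $L_1=\U(\CC e)\times G_1$. Let $\bar\fq=\fl_1\oplus\bar\fu$ be the stabilizer of $V_1$ in $\g$, so that $\bar\fu=\Hom(\CC e,V_1)$. Let $\fu$ be the opposite nilradical, and let $\CC_k$ be the character $t^k$ of $\U(\CC e)$.

For a $(\bar\fq,K\cap L_1)$-module $Z$, let $\sL_j(Z)$ be the $j$-th left derived functor of induction from $(\bar\fq,K\cap L_1)$ to $(\g,K)$, evaluated at $Z\otimes\bigwedge^{\rm top}\fu$. This is cohomological induction as in \cite[Chapter V]{KV}, and its middle degree is $p-1$. If $r\ge1$, a unit vector $e'\in V'_+$ defines $V_1'$, $\bar\fq'$ and $\sL'_j$ in the same way.
\end{nota}

We use the following properties from \cite[Chapters II and V]{KV}. Let $M$ be a $(\g,K)$-module.
\begin{itemize}
\item[(L1)] There are natural isomorphisms $\sL_j(Z\otimes M)\cong\sL_j(Z)\otimes M$, compatible with tensor products in $M$.
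\item[(L2)] If $\sL_j(Z)=0$ for $j\ne p-1$, then
\[
H_i(\g,K;\sL_{p-1}(Z)\otimes M)\cong H_{i+p-1}(\bar\fq,K\cap L_1;Z\otimes\textstyle\bigwedge^{\rm top}\fu\otimes M).
\]
\item[(L3)] Let $Z$ be a finite-dimensional representation of $L_1$. As a $K$-module, $\sL_{p-1-j}(Z)$ is computed by a spectral sequence that starts from the $j$-th cohomology of the bundles on $\mathbb P^{p-1}$ with fibres $Z\otimes\bigwedge^{\rm top}(\fu\cap\p)\otimes S^d(\fu\cap\p)$, $d\ge0$. Here $\CC_k$ gives $\mathscr O(k)$.
\end{itemize}

Let $\Lambda_k$ be the subspace of $\sP_{\CC e,V'}$ on which $\U(\CC e)$ acts by $t^{-k}$. It is zero or irreducible under $G'$ \cite{H1}. The operators $\mathbf a$ give equivariant maps $\mathbf a\colon\Lambda_k\otimes V'\to\Lambda_{k+1}$.

\begin{lemme}\label{Ladder}
Let $r\ge1$ and $k>-m$. Then $\sL'_j(\CC_k)=0$ for $j\ne r-1$. There are isomorphisms $\sL'_{r-1}(\CC_k)\cong\Lambda_k$ under which $\mathbf a$ is induced by the projection $\CC_k\otimes V'\to\CC_k\otimes V'/V_1'=\CC_{k+1}$.
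\end{lemme}

\begin{proof}
By \eqref{Fock}, the $K'$-types of $\Lambda_k$ are
\[
\tau_{k,d}=S^{k+s+d}V'_+\otimes S^dV'^*_-\otimes\det(V'_-)^{-1},\qquad d\ge\max(0,-k-s),
\]
each with multiplicity one. The bundles in (L3) for $\CC_k$ are $\mathscr O(k+s+d)\otimes S^dV'^*_-\otimes\det(V'_-)^{-1}$. They have no higher cohomology, because $k+s>-r$. This gives the vanishing, and shows that $\sL'_{r-1}(\CC_k)$ has the same $K'$-types as $\Lambda_k$.

In both modules, the $K'$-type with the least $d$ is killed by the half of $\p'$ that lowers $d$. The submodule it generates in $\sL'_{r-1}(\CC_k)$ is a quotient of a generalized Verma module whose unique irreducible quotient is $\Lambda_k$. Comparing $K'$-types gives $\sL'_{r-1}(\CC_k)\cong\Lambda_k$.

Suppose $\Lambda_k\ne0$. We claim that $\dim\Hom_{\g',K'}(\Lambda_k\otimes V',\Lambda_{k+1})\le1$. If $k+s\ge0$, the source is generated by $\tau_{k,0}\otimes V'$, and $\Hom_{K'}(\tau_{k,0}\otimes V',\Lambda_{k+1})$ has dimension one. If $k+s<0$, the target is irreducible, and its $K'$-type with the least $d$ occurs once in the source. This proves the claim.

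The map $\mathbf a$ is nonzero. The cokernel of the map induced by the projection embeds in $\sL'_{r-2}(\CC_k\otimes V_1')$. By (L3) and Bott's theorem, that module is finite-dimensional, and it is zero if $k+s\ge0$. Now $\Lambda_{k+1}$ is infinite-dimensional if $s>0$, and $k\ge0$ if $s=0$. So the induced map is nonzero as well. The two maps are therefore proportional, and we rescale the isomorphisms successively in $k$.
\end{proof}

\begin{prop}\label{CohInd}
Let $p\ge1$ and $k>-m$. Let $\pi_1$ be a Harish-Chandra module of $G_1$ such that $\sL_j(\CC_k\boxtimes\pi_1)=0$ for $j\ne p-1$, and put $\pi=\sL_{p-1}(\CC_k\boxtimes\pi_1)$. If $r=0$, then $\sT_i(\pi)=0$ for all $i$. If $r\ge1$, and $\sL'_j(\CC_k\boxtimes\sT_i(\pi_1))=0$ for all $i$ and all $j\ne r-1$, then
\[
\sT_i(\pi)\cong\sL'_{r-1}(\CC_k\boxtimes\sT_i(\pi_1)).
\]
Here $\sT_i(\pi_1)$ refers to $(V_1,V_1')$.
\end{prop}

\begin{proof}
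We have $\bigwedge^{\rm top}\fu=\CC_{n-1}\boxtimes\det^{-1}$. By (L2), $\sT_i(\pi)=H_{i+p-1}(C)$, where $C$ is the standard complex of $(\bar\fq,K\cap L_1)$ with coefficients in
\[
\sP_{\CC e,V'}\otimes\sP_{V_1,V'}\otimes\CC_{k+n-1}\otimes\pi_1\otimes{\det}^{-1}.
\]
The algebra $\bar\fu\cong V_1$ is abelian and has weight $-1$ under $\U(\CC e)$. An element $v$ acts by $-\sum_h\mathbf a(f_h)\otimes\mathbf b(v\otimes f_h^*)$, where $(f_h)$ is a basis of $V'$. Taking invariants under $\U(\CC e)$, we get
\[
C=\bigoplus_{j=0}^{n-1}\Lambda_{k+n-1-j}\otimes X_j,\qquad X_j=\big(\textstyle\bigwedge^j\bar\fu\otimes\bigwedge\p_1\otimes\sP_{V_1,V'}\otimes\pi_1\otimes\det^{-1}\big)^{K\cap G_1}.
\]
The differential is the sum of maps $1\otimes d_j$ and $(\mathbf a\otimes1)(1\otimes b_j)$. Here $d_j\colon X_j\to X_j$ and $b_j\colon X_j\to V'\otimes X_{j-1}$ are $(\g',K')$-maps. If $r=0$, then $\Lambda_h=0$ for $h>-m$, so $C=0$.

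Let $r\ge1$. Form a complex $B$ of $\bar\fq'$-modules by replacing each $\Lambda_h$ by $\CC_h$, and $\mathbf a$ by the projection of Lemma \ref{Ladder}. By that lemma and (L1), $\sL'_j$ kills the terms of $B$ for $j\ne r-1$, and $\sL'_{r-1}(B)\cong C$.

The complex $B$ is the standard complex obtained by replacing $\sP_{\CC e,V'}$ by $\bigoplus_h\CC_h=\CC[x,x^{-1}]$. In it, $v\in\bar\fu$ acts by $-x\,\mathbf b(v\otimes e'^*)$. Write $\sP_{V_1,V'}=\sP_{V_1,\CC e'}\otimes\sP_{V_1,V_1'}$. The first factor is a polynomial ring in $n-1$ variables. The operators $\mathbf b(v\otimes e'^*)$ differentiate $p-1$ of them and multiply by the other $q$. Their Koszul homology is one-dimensional and lies in degree $p-1$.

By \eqref{Fock}, $G_1$ acts on this homology by $\det$, and $\U(\CC e')$ acts with weight $-q$. The accompanying power of $x$ is $k+n-1-(p-1)=k+q$. The Hochschild--Serre spectral sequence therefore gives
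\[
H_{i+p-1}(B)\cong\CC_k\boxtimes\sT_i(\pi_1),
\]
and $B$ has no homology in lower degrees. The nilradical of $\bar\fq'$ acts by zero, because $\U(\CC e')$ has a single weight.

Both the terms and the homology of the bounded complex $B$ have $\sL'_j=0$ for $j\ne r-1$. So the two hyperhomology spectral sequences degenerate, and $H_*(\sL'_{r-1}B)\cong\sL'_{r-1}(H_*B)$.
\end{proof}

\begin{rema}\label{Sym}
Changing the signs of both hermitian forms does not change $\omega$. Changing the sign of one form replaces the untwisted Weil representation by its contragredient, which is also its pull-back by complex conjugation of matrices in $G\times G'$. So statements about the $\sT_i$ carry over when $p$ and $q$, or $r$ and $s$, are exchanged.
\end{rema}

By the Langlands classification, every irreducible module of $G$ is a quotient of a module
\begin{equation}\label{Std}
I=\Ind(\chi_1\boxtimes\dots\boxtimes\chi_k\boxtimes\pi_{\rm ds}),
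\end{equation}
obtained by $k$ successive inductions as in Proposition \ref{RealInd}. Here $\pi_{\rm ds}$ is a discrete series of $\U(p-k,q-k)$, and $|\chi_j(a)|=|a|^{\sigma_j}$ with $\sigma_j\ge0$. A tempered module is a direct summand of such an $I$ with all $\sigma_j=0$.

\begin{prop}\label{Temp}
Assume $n\le m$. If $\pi$ is irreducible and tempered, then $\sT_i(\pi)=0$ for $i>0$, and $\sT_0(\pi)$ is zero or irreducible and unitarizable.
\end{prop}

\begin{proof}
By \cite[Theorem 2.1]{H2}, a nonzero $\sT_0(\pi)$ has a unique irreducible quotient. So it is irreducible as soon as it is unitarizable. By Proposition \ref{RealInd}, we may then assume that $\pi$ is a discrete series.

Shift infinitesimal characters by $m/2$ on $G$ and by $n/2$ on $G'$; this undoes the twist of Section \ref{S2}. Let $\lambda_1>\dots>\lambda_n$ be the shifted parameter of $\pi$. We prove the following statement by induction on $n$.

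\emph{We have $\sT_i(\pi)=0$ for $i>0$. The module $\sT_0(\pi)$ is zero, or is cohomologically induced in the middle degree from a unitary character of a Levi subgroup $\U(1)^n\times\U(r',s')$. The averages of the shifted infinitesimal character over the blocks are $\lambda_1,\dots,\lambda_n$ and $0$, and the blocks are arranged so that these averages decrease weakly.}

The last block is absent if $m=n$. The ordering says that the character is weakly fair. By Vogan's theorem \cite[Theorem 7.1]{Vo}, the cohomologically induced module of such a character vanishes outside the middle degree and is unitarizable in that degree. So the statement implies the proposition.

For $n=0$, the module $\sT_0$ is the trivial representation of $G'$. Let $n\ge1$. Complex conjugation changes the signs of the $\lambda_j$. By Remark \ref{Sym}, we may thus assume that $\lambda_1\ge0$ and that $\lambda_1$ is attached to a positive vector $e$. Then $\pi=\sL_{p-1}(\CC_k\boxtimes\pi_1)$, in the good range \cite[Chapter XI]{KV}. Here $\pi_1$ is a discrete series with shifted parameter $\lambda_2,\dots,\lambda_n$, and $k=\lambda_1-(n+m-1)/2>-m$.

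If $r=0$ or $\sT_0(\pi_1)=0$, Proposition \ref{CohInd} gives $\sT_*(\pi)=0$. Otherwise, by induction in stages, the modules $\sL'_j(\CC_k\boxtimes\sT_0(\pi_1))$ are cohomologically induced from a character with one more block. This block comes first and has average $\lambda_1$, and the other averages are unchanged. The character is weakly fair, so these modules vanish for $j\ne r-1$. Proposition \ref{CohInd} completes the induction.
\end{proof}

\begin{prop}\label{Smooth}
Assume $n\le m$. For irreducible $\Pi$, the Harish-Chandra module of $\Pi_1'$ is $\sT_0(\Pi^\vee)$.
\end{prop}

\begin{proof}
Let $\pi^\infty$ denote the Casselman--Wallach globalization of $\pi$. Let $\sT^\infty(\pi)$ be the largest Hausdorff quotient of $\omega^\infty\widehat\otimes\,\pi^\infty$ on which $G$ acts trivially, so that $\Pi_1'=\sT^\infty(\Pi^\vee)$. The natural map $\sT_0(\pi)\to\sT^\infty(\pi)$ has dense image. By admissibility, its image is the space of $K'$-finite vectors. We must show that it is injective.

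For a discrete series, $\sT_0(\pi)$ is zero or irreducible. Injectivity then follows from the theorem of Y. Bao and B. Sun \cite{BS}: for unitary groups, a representation occurs in the algebraic theta correspondence if and only if it occurs in the smooth one.

Next let $I=\Ind_P^G(\chi\boxtimes\pi_0)$ be as in Proposition \ref{RealInd}, with $V'$ indefinite, and assume injectivity for $\pi_0\otimes\det$. Let $\lambda\colon\omega^\infty\to\omega^\infty_{V_0,V_0'}$ be the evaluation map of Lemma \ref{Mixed}, with the two groups exchanged. For $F\in\omega^\infty$ and $v\in\pi_0^\infty$, put
\[
Z(F,v)(g')=\int_{\CC^\times}\chi(a)|a|^{1-n}\,\big[\lambda(\omega(a,g')F)\otimes v\big]\,d^\times a\ \in\ \sT^\infty(\pi_0\otimes\det).
\]
The integrand decays rapidly at infinity and is $O(|a|^{\sigma+m-n+1})$ at $0$. So $Z$ is a continuous map into
\[
J=\Ind_{P'}^{G'}\big(\chi'\boxtimes(\sT^\infty(\pi_0\otimes\det)\otimes{\det}^{-1})\big).
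\]
Its values span a dense subspace, because $\lambda(\omega(\cdot)F)$ can be any compactly supported smooth section over the cone of nonzero isotropic vectors.

For $\phi\in I^\infty$, the function $g\mapsto Z(\omega(g)F,\phi(g))$ transforms under $P$ by $\delta_P$. Its integral over $K$ is therefore $G$-invariant, and defines a continuous $G'$-map $\sT^\infty(I)\to J$. Concentrating $\phi$ near the base point of $P\backslash G$ shows that this map has dense image. By Proposition \ref{RealInd}, $J$ and $\sT_0(I)$ have the same $K'$-multiplicities. Hence $\sT_0(I)\to\sT^\infty(I)$ is injective. By induction, this holds for all the modules \eqref{Std}.

Finally, write an irreducible $\pi$ as $I/I_1$, with $I$ as in \eqref{Std}. Then $\sT_0(\pi)$ is the quotient of $\sT_0(I)$ by the image of $\sT_0(I_1)$. Likewise, $\sT^\infty(\pi)$ is the quotient of $\sT^\infty(I)$ by the closure of that image. By admissibility, taking the closure adds no $K'$-finite vector. This proves injectivity for $\pi$.
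\end{proof}

Theorem \ref{ThA} follows from \eqref{Main} and Proposition \ref{Smooth}. Theorem \ref{ThB} follows from Theorem \ref{ThA} and Proposition \ref{Temp}.

\section{The range of validity of Conjecture \ref{Conj}}\label{S6}

We assume $n\le m$ throughout this section.

\begin{prop}\label{Pos}
If $pqrs=0$ or $\min(r,s)\ge n-1$, then $\sT_i(\Pi^\vee)=0$ for all $i>0$ and all $\Pi\in\sR(\widetilde G,\omega)$.
\end{prop}

\begin{proof}
If $pq=0$, then $\p=0$ and there is nothing to prove. If $rs=0$, then $\sT_0$ kills the modules \eqref{Std} with $k\ge1$, by Proposition \ref{RealInd}. Since $\sT_0$ is right exact, $\Pi^\vee$ must be a discrete series, and Proposition \ref{Temp} applies.

Assume $r,s\ge n-1$. The quadrics given by $\p$ are the entries of two matrix products in disjoint sets of variables. The first is the product of a $p\times r$ matrix and an $r\times q$ matrix, and the second has $s$ in place of $r$. In the zero set of the first product, the locus where the left factor has rank $j$ has codimension $(p-j)(r-j)+jq$. This is at least $pq$, because $r-j\ge q$ for $j<p$. The same holds for the second product. So the $2pq$ quadrics form a regular sequence, and $\Tor_i^{S(\p)}(\sP,\CC)=0$ for $i>0$. Lemma \ref{Finite} concludes the proof.
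\end{proof}

We call an irreducible module $\pi$ \emph{exceptional} if there are $K'$-types $\tau_0,\tau_1$ such that $\tau_j$ occurs once in $\sT_j(\pi)$ and does not occur in $\sT_i(\pi)$ for $i\ne j$.

\begin{lemme}\label{Base}
For $(G,G')=(\U(2,1),\U(r,1))$ with $r\ge2$, the contragredient of $\Pi=\det\otimes S^{r-2}V$ is exceptional.
\end{lemme}

\begin{proof}
Write $A=V_+$, $B=V_-$, $A'=V'_+$ and $B'=V'_-$, so that $B$ and $B'$ are characters. We omit some tensor signs. By \eqref{Fock}, $\sP=\nu\nu'\otimes\sP^+\otimes\sP^-$, where
\begin{gather*}
\nu=\det(A)B^r,\qquad\nu'=\det(A')^{-1}B'^{-2},\\
\sP^+=S(A^*A'\oplus BA'^*),\qquad\sP^-=S(B^{-1}B'\oplus AB'^{-1}).
\end{gather*}
We have $S(\p)=R^+\otimes R^-$, where $R^+=S(A^*B)$ acts on $\sP^+$ and $R^-=S(AB^{-1})$ acts on $\sP^-$. Put
\[
\tau_0=\nu'B',\qquad\tau_1=\nu'\otimes\textstyle\bigwedge^2A'\otimes B'^{-1}.
\]

By the first fundamental theorem of invariant theory, the multiplicity spaces in $\sP^+$ of the trivial representation and of $\bigwedge^2A'$ are cyclic $R^+$-modules. They are generated by $1$ and by $\bigwedge^2A^*$. They are free, because $R^+$ embeds in the domain $\sP^+$.

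In $\sP^-$, the multiplicity space of $B'$ is the free module $B^{-1}R^-$. That of $B'^{-1}$ is $\bigoplus_{j\ge0}B^{-j}S^{j+1}A=B\mathfrak m$, where $\mathfrak m$ is the augmentation ideal of $R^-$. The Koszul resolution of $\mathfrak m$ gives
\[
\Tor_0(B\mathfrak m,\CC)=A,\qquad\Tor_1(B\mathfrak m,\CC)=\det(A)B^{-1},
\]
and no higher terms. By the K\"unneth formula, the only nonzero groups for $\tau_0$ and $\tau_1$ are
\begin{gather*}
\Tor_0(\sP_{\tau_0},\CC)=\det(A)B^{r-1},\\
\Tor_0(\sP_{\tau_1},\CC)=AB^r,\qquad\Tor_1(\sP_{\tau_1},\CC)=\det(A)B^{r-1}.
\end{gather*}
The $K$-types of $\Pi$ are $\det(A)\otimes S^jA\otimes B^{r-1-j}$, for $0\le j\le r-2$. So $\det(A)B^{r-1}$ occurs once in $\Pi$, and $AB^r$ does not occur. For each $\tau_j$, the first term of the spectral sequence of Lemma \ref{Finite} is thus one-dimensional and lies in degree $j$.
\end{proof}

\begin{lemme}\label{Step}
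Suppose that a pair has an exceptional module. Then so does every pair obtained from it by adding $1$ to one of $p,q$ and $1$ to one of $r,s$.
\end{lemme}

\begin{proof}
By Remark \ref{Sym}, it suffices to pass from $(V_1,V_1')$ to $(V,V')$ in the setting of Proposition \ref{CohInd}. Let $\pi_1$ be exceptional and let $k$ be large. Then $\CC_k\boxtimes\pi_1$ and all the constituents of the modules $\CC_k\boxtimes\sT_i(\pi_1)$ are in the good range. By \cite[Theorem 0.50]{KV}, the vanishing hypotheses of Proposition \ref{CohInd} hold, and $\pi=\sL_{p-1}(\CC_k\boxtimes\pi_1)$ is irreducible. Hence $\sT_i(\pi)\cong\sL'_{r-1}(\CC_k\boxtimes\sT_i(\pi_1))$.

For large $k$, each $\tau_j$ gives a $K'$-type in the bottom layer. By \cite[Theorem 5.80]{KV}, its multiplicity in $\sT_i(\pi)$ equals that of $\tau_j$ in $\sT_i(\pi_1)$. So $\pi$ is exceptional.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThC}]
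If $pqrs=0$ or $\min(r,s)\ge n-1$, the conjecture holds with constant $1$, by Theorem \ref{ThA} and Proposition \ref{Pos}.

Otherwise $n\ge3$, and by Remark \ref{Sym} we may assume that $p\ge2$, $q\ge1$ and $1\le s\le n-2$. Start from the pair $(\U(2,1),\U(m-n+2,1))$, which has an exceptional module by Lemma \ref{Base}. Apply Lemma \ref{Step} $n-3$ times. Raise the first signature to $(p,q)$. In the second signature, raise the negative index $s-1$ times and the positive index $n-2-s$ times. We reach $(\U(p,q),\U(r,s))$, which therefore has an exceptional module $\pi$. Put $\Pi=\pi^\vee$.

Since $\sT_0(\pi)\ne0$, Proposition \ref{Smooth} gives $\Pi\in\sR(\widetilde G,\omega)$. The $K'$-types $\tau_0$ and $\tau_1$ have multiplicities $1$ and $-1$ in $\sE(\pi)$. Irreducible characters are linearly independent, so $\Chc^*(\Theta_\Pi)=\Theta_{\sE(\pi)}$ is not a scalar multiple of the character of a representation. Finally, for $r=2$, the representation $\Pi$ of Lemma \ref{Base} is a unitary character of $\U(2,1)$.
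\end{proof}

\end{document}
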